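\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Backward Uniqueness in Cones]
{A Short Proof of Backward Uniqueness\\ for the Heat Operator in Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u$ satisfy $|\partial_tu+\Delta u|\leq M(|u|+|\nabla u|)$ and
$|u|\leq Me^{M|x|^2}$ in $\mathcal{C}_\theta\times(0,T)$, where
$\mathcal{C}_\theta\subset\mathbb{R}^n$ is a cone of opening $\theta$.
J. Wu and W. Wang showed that if $\theta>98.99^\circ$, then $u(\cdot,0)=0$
forces $u\equiv0$. We give a short, self-contained proof of their theorem,
valid for $\theta\geq2\arccos\frac{13}{20}\approx98.92^\circ$. It rests on one
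Carleman inequality, whose weight is quadratic both in time and in the angular
variable $x_1/|x|$. No decay lemma, pointwise gradient estimate or unique
continuation theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\mathbb{R}^n$ be a domain, write $P=\partial_t+\Delta$, and suppose that
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
|Pu|\leq M(|u|+|\nabla u|)\qquad&\text{in } U\times(0,T),\\
|u(x,t)|\leq Me^{M|x|^2}&\text{in } U\times(0,T),\\
u(x,0)=0&\text{in } U.
\end{array}
\right.
\end{equation}
Solutions are taken in the strong sense: $\partial_tu$, $\nabla u$ and $D^2u$
belong to $L^2_{\rm loc}(U\times(0,T))$, and $t\mapsto u(\cdot,t)$ is continuous
from $[0,T)$ to $L^2_{\rm loc}(U)$. Backward uniqueness (BU) holds in $U$ if zero
is the only solution. Nothing is prescribed on $\partial U$.

Bounded domains do not have this property, because the heat equation can be driven
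to rest from their boundary. The whole space has it, see Poon \cite{Po}.
Escauriaza, Seregin and \v{S}ver\'ak established it outside a ball \cite{ESS1} and
in a half space \cite{ESS2}, and used it in their work on $L_{3,\infty}$ solutions
of the Navier--Stokes equations \cite{ESS3}.

For the cones
$$\mathcal{C}_\theta=\{x\in\mathbb{R}^n\,|\,x_1>|x|\cos\tfrac{\theta}{2}\}$$
the answer depends on the angle. An example of Escauriaza, recorded in \cite{LS},
rules out (BU) for $\theta<90^\circ$ and $n\geq2$. Li and \v{S}ver\'ak \cite{LS}
proved (BU) for $\theta>2\arccos(1/\sqrt3)\approx109.5^\circ$ and suggested that
$90^\circ$ is the critical angle. Wu and Wang \cite{WW} reached
$\theta>2\arccos\varepsilon_0\approx98.99^\circ$, where $\varepsilon_0\approx0.6495$.
In two dimensions R\"uland \cite{Ru} reached about $95^\circ$, with weights that are
checked numerically.

Our purpose is to give a simple proof of the theorem of Wu and Wang. Since
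$\frac{13}{20}>\varepsilon_0$, it is contained in the following statement.

\begin{Theorem}\label{thm}
Let $n\geq1$ and $2\arccos\frac{13}{20}\leq\theta\leq\pi$. Every solution of
\eqref{system} with $U=\mathcal{C}_\theta$ vanishes in $\mathcal{C}_\theta\times(0,T)$.
\end{Theorem}

We deduce it from a Carleman inequality in one fixed cone. Put $r=|x|$ and
$$\Gamma=\{x\,|\,x_1>\tfrac{13}{20}r\},\qquad
\varphi(x)=\tfrac12\,r^{\alpha-2}\big(x_1-\tfrac{13}{20}r\big)\big(x_1+\tfrac1{10}r\big),$$
so that $0<\varphi\leq r^\alpha$ in $\Gamma$ and $\varphi=0$ on $\partial\Gamma$.
For positive numbers $K,a,\delta$ let
$$\Lambda(t)=(1-Kt)^2,\qquad \Phi(x,t)=\Lambda(t)\big(a\varphi(x)+r^2\big)-2r^2,$$
$$Q_\delta=\{(x,t)\in\Gamma\times(0,1/K)\,|\,\Lambda(t)\varphi(x)>\delta\}.$$

\begin{Proposition}\label{Prop}
There are $\alpha\in(1,2)$ and $K_0>0$, depending only on $n$, such that whenever
$K\geq K_0$ and $a\delta\geq K_0$, every $w\in C_0^\infty(Q_\delta)$ satisfies
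\begin{equation}\label{CI}
\int_{Q_\delta}e^{2\Phi}(|w|^2+|\nabla w|^2)\,dxdt
\leq\int_{Q_\delta}e^{2\Phi}|Pw|^2\,dxdt.
\end{equation}
\end{Proposition}

\begin{Remark}
The framework comes from earlier work. Cutting off along level sets of the weight
goes back to \cite{ESS2}. The auxiliary multiplier in \eqref{basic} below, which
makes up for the lack of convexity, is the device of \cite{LS}. Including a Gaussian
in the weight, so that one inequality suffices, is due to Wu and Zhang \cite{WZ} and
to \cite{WW}. Weights $r^\alpha f(x_1/r)$ with $\alpha$ near $2$, and conditions
like those in Lemma \ref{lem:weight}, occur in \cite{LS,Ru,WW}; their meaning as
pseudoconvexity is explained in \cite{Ru}. A quadratic form in $r$ and one
coordinate appears in the Gaussian factor of \cite{WZ}, for a different purpose.

Three changes shorten the proof.
\begin{enumerate}
\item Our angular profile is a quadratic polynomial. Its pseudoconvexity comes down
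to completing a square and computing a discriminant. This replaces the numerical
solution of a transcendental system in \cite{WW}.
\item The weight is smooth up to $t=0$, and $\partial_{tt}\Phi\geq2K^2r^2$, while
the bounds for its spatial derivatives do not depend on $K$. The terms produced by
the Gaussian can therefore be estimated crudely and absorbed by taking $K$ large.
\item The same $K$ serves for all $\delta$, and the sets $Q_\delta$ exhaust
$\Gamma\times(0,1/K)$. This removes the appeal to unique continuation across
spatial boundaries in \cite{LS,WW}, which rests on a further Carleman inequality.
\end{enumerate}
\end{Remark}

Section 2 derives Theorem \ref{thm} from Proposition \ref{Prop}, and Section 3 proves
the proposition. None of the results quoted above is used in the proofs.

\section{Proof of Theorem \ref{thm}}

We begin with a normalized problem in $\Gamma$.

\begin{Lemma}\label{lem}
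Let $u$ be a strong solution of $|Pu|\leq\frac14(|u|+|\nabla u|)$ in
$\Gamma\times(0,T)$ with $u(\cdot,0)=0$ and
\begin{equation}\label{finite}
\int_0^T\!\!\int_\Gamma e^{-r^2}(|u|^2+|\nabla u|^2)\,dxdt<\infty.
\end{equation}
Then $u\equiv0$ in $\Gamma\times(0,T)$.
\end{Lemma}

\begin{proof}
Fix $K\geq K_0$ such that $KT$ is an integer. It is enough to show that $u=0$ for
$0<t<1/K$, since the argument can then be restarted at $t=1/K,\,2/K,\dots$
In $\Gamma\times(0,1/K)$ we have $0<\Lambda<1$, and so
\begin{equation}\label{size}
a\Lambda\varphi-2r^2\leq\Phi\leq a\Lambda\varphi-r^2.
\end{equation}

Fix $\delta>0$ and let $a\geq K_0/\delta$. In this proof $C$ denotes constants
independent of $a$. Take a smooth $\chi:\mathbb{R}\to[0,1]$ which is $0$ on
$(-\infty,2\delta]$ and $1$ on $[3\delta,\infty)$. In $\Gamma\times(0,1/K)$ set
$$\eta=\chi(\Lambda\varphi),\qquad w=\eta u,\qquad
E=\{2\delta\leq\Lambda\varphi\leq3\delta\}.$$
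The derivatives of $\eta$ vanish outside $E$. On $E$ we have $r^\alpha\geq2\delta$,
so $|\nabla\eta|+|P\eta|\leq Cr^2$ by the homogeneity of $\varphi$. From
$Pw=\eta Pu+2\nabla\eta\cdot\nabla u+uP\eta$ we get
\begin{equation}\label{Pw}
|Pw|\leq\tfrac14(|w|+|\nabla w|)+Cr^2(|u|+|\nabla u|)\mathbf{1}_E.
\end{equation}

Inequality \eqref{CI} applies to $w$. Indeed, since $\alpha<2$,
\eqref{finite}--\eqref{Pw} show that $w$, $\nabla w$ and $Pw$ are square integrable
against $e^{2\Phi}$. Cutting off at $r\sim R$ and letting $R\to\infty$, we may
suppose that $w$ has compact support in $\Gamma\times[0,1/K)$. As $w(\cdot,0)=0$,
extending $w$ by zero adds no singular part to $Pw$. Convolution with mollifiers
supported in $\{t>0\}$ now gives $w_j\in C_0^\infty(Q_\delta)$ with
$(w_j,\nabla w_j,Pw_j)\to(w,\nabla w,Pw)$ in $L^2$. This suffices, because $\Phi$ is
bounded on bounded sets.

Let $I$ be the left side of \eqref{CI} for $w=\eta u$. By \eqref{CI}, \eqref{Pw}
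and \eqref{size},
$$I\leq\tfrac14I+Ce^{6a\delta}\int_Er^4e^{-2r^2}(|u|^2+|\nabla u|^2)\,dxdt,$$
so $I\leq Ce^{6a\delta}$ by \eqref{finite}. On $Q_{4\delta}$ we have $w=u$ and
$\Phi\geq4a\delta-2r^2$. Hence
$$\int_{Q_{4\delta}}e^{-4r^2}|u|^2\,dxdt\leq e^{-8a\delta}I\leq Ce^{-2a\delta}.$$
Letting $a\to\infty$ gives $u=0$ in $Q_{4\delta}$. Since $\delta$ is arbitrary,
$u=0$ in $\Gamma\times(0,1/K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The open cone $\mathcal{C}_\theta$ is convex and contains $\Gamma$, so
$\mathcal{C}_\theta+\Gamma=\mathcal{C}_\theta$. It therefore suffices to fix
$x_0\in\mathcal{C}_\theta$ and prove that $u=0$ in $(x_0+\Gamma)\times(0,T)$.
Choose $\lambda\in(0,1)$ with $B_{3\lambda}(x_0)\subset\mathcal{C}_\theta$ and
$\lambda M\leq\frac18$. Replace $u$ by $u(x_0+\lambda x,\lambda^2t)$ and $T$ by
$T/\lambda^2$. Then
$$|Pu|\leq\tfrac14(|u|+|\nabla u|),\qquad|u|\leq Ce^{r^2/4}
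\qquad\text{in }(\Gamma+B_3(0))\times(0,T).$$

Only \eqref{finite} remains to be checked. For $\xi\in\Gamma$ take
$\zeta\in C_0^\infty(B_2(\xi))$ with $\zeta=1$ on $B_1(\xi)$ and
$|\zeta|,|\nabla\zeta|\leq2$. For $0<t_1<t_2<T$, integration by parts gives
$$\int_{t_1}^{t_2}\!\!\int\zeta^2|\nabla u|^2
=\frac12\Big[\int\zeta^2u^2\Big]_{t_1}^{t_2}
-\int_{t_1}^{t_2}\!\!\int(\zeta^2uPu+2\zeta u\nabla\zeta\cdot\nabla u).$$
We absorb the gradient terms on the right by the Cauchy inequality and let
$t_1\to0$, $t_2\to T$. This yields
$$\int_0^T\!\!\int_{B_1(\xi)}(|u|^2+|\nabla u|^2)\,dxdt\leq Ce^{(|\xi|+2)^2/2},$$
with $C$ independent of $\xi$. If $\xi$ runs over a maximal $1$-separated subset of
$\Gamma$, the balls $B_1(\xi)$ cover $\Gamma$, and summing with the weight
$e^{-r^2}$ gives \eqref{finite}. Lemma \ref{lem} finishes the proof.
\end{proof}

\section{Proof of the Carleman Inequality}

We regard vectors as columns, and write $e_1=(1,0,\dots,0)^T$ and $I_n$ for the
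identity matrix. The opening of the cone matters only in the next lemma. All
decimals in its proof are exact.

\begin{Lemma}\label{lem:weight}
There are $\alpha\in(1,2)$, $c_0>0$ and a smooth function $k$ on
$\mathbb{R}^n\setminus\{0\}$, homogeneous of degree $\alpha-2$, such that in $\Gamma$
\begin{equation}\label{pc}
\begin{split}
&(i)\quad D^2\varphi+kI_n\geq0;\\
&(ii)\quad D^2\varphi\nabla\varphi\cdot\nabla\varphi-k|\nabla\varphi|^2\geq c_0r^{3\alpha-4};\\
&(iii)\quad|\nabla\varphi|^2-k\varphi\geq0.
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
By homogeneity we may work on the compact set $\Sigma=\overline\Gamma\cap\{r=1\}$.
It suffices to treat $\alpha=2$, and to find a smooth $k$ for which $(i)$ holds and
the left sides of $(ii)$ and $(iii)$ are positive on $\Sigma$. Indeed, after a small
positive constant is added to $k$, all three left sides are strictly positive on
$\Sigma$. With these values of $k$ on the unit sphere, they remain so for $\alpha$
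close to $2$.

So let $\alpha=2$. Then
$$\varphi=\tfrac12\big[(x_1-br)^2-c^2r^2\big],\qquad b=\tfrac{11}{40},\quad c=\tfrac38.$$
For $x\in\Sigma$ put
$$y=x_1-b\in[c,2c],\qquad f=y^2-c^2=2\varphi,\qquad k=by+c^2.$$
The vector $p=e_1-x_1x$ is orthogonal to $x$, and we write $\sigma=|p|^2=1-x_1^2$.
On $\Sigma$ we have $\nabla(x_1-br)=p+yx$ and $D^2r=I_n-xx^T$, so
\begin{equation}\label{derivatives}
\begin{split}
\nabla\varphi&=ye_1-kx=yp+fx,\\
D^2\varphi+kI_n&=(p+yx)(p+yx)^T+by\,xx^T.
\end{split}
\end{equation}
The second line proves $(i)$.

For $(iii)$, note that $0<k\leq(b+c)y<\frac23y$. The two expressions for
$\nabla\varphi$ give $|\nabla\varphi|\geq y-k>k/2$ and $|\nabla\varphi|\geq f$.
Hence $|\nabla\varphi|^2>kf/2=k\varphi$.

For $(ii)$, put $z=k-f$, so that $by=z+2f-y^2$. By \eqref{derivatives},
\begin{align*}
D^2\varphi\nabla\varphi\cdot\nabla\varphi-k|\nabla\varphi|^2
&=y^2(\sigma+f)^2+byf^2-2k(\sigma y^2+f^2)\\
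&=y^2\sigma^2-2y^2\sigma z-zf^2\\
&=y^2(L^2-mz),
\end{align*}
where
$$L=\sigma-z,\qquad m=z+\frac{f^2}{y^2}=by+\frac{c^4}{y^2}.$$
The function $m$ is convex in $y$, and its values at $y=c$ and $y=2c$ are
$\frac{39}{160}$ and $\frac{309}{1280}$. Thus $0<m<\frac14$. In terms of $x_1$,
$$z=0.13+0.825x_1-x_1^2,\qquad L=0.87-0.825x_1>0,$$
and
$$4L^2-z=3.7225x_1^2-6.567x_1+2.8976>0,$$
because $6.567^2<43.13<4\cdot3.7225\cdot2.8976$. Therefore $mz<4mL^2<L^2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
Fix $\alpha$, $c_0$ and $k$ as in Lemma \ref{lem:weight}. From now on $C$ and the
constants in $O(\cdot)$ depend only on $n$, and not on $K$, $a$ or $\delta$.
Integrals are taken over $Q_\delta$, and we may assume that $w$ is real.

Let $v=e^\Phi w$ and $q=|\nabla\Phi|^2-\partial_t\Phi$. Then $e^\Phi Pw=Sv+Av$, with
$$Sv=\Delta v+qv,\qquad Av=\partial_tv-2\nabla\Phi\cdot\nabla v-(\Delta\Phi)v.$$
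For a smooth function $H$, integration by parts gives
\begin{align*}
2\int\Delta v\,Av&=\int\big[4D^2\Phi\nabla v\cdot\nabla v-(\Delta^2\Phi)v^2\big],\\
2\int qv\,Av&=\int(2\nabla\Phi\cdot\nabla q-\partial_tq)v^2,\\
-4\int Hv\,Sv&=\int\big[4H|\nabla v|^2-(2\Delta H+4Hq)v^2\big].
\end{align*}
Since $(Sv+2Hv)^2\geq0$, we have $(Sv+Av)^2\geq2Sv\,Av-4Hv\,Sv-4H^2v^2$. Adding the
three identities, we find
\begin{equation}\label{basic}
\int e^{2\Phi}|Pw|^2\geq4\int(D^2\Phi+HI_n)\nabla v\cdot\nabla v+\int(J_1+J_2+J_3)v^2,
\end{equation}
where
\begin{align*}
J_1&=4(D^2\Phi-HI_n)\nabla\Phi\cdot\nabla\Phi,\\
J_2&=\partial_{tt}\Phi-4\nabla\Phi\cdot\nabla\partial_t\Phi+4H\partial_t\Phi,\\
J_3&=-\Delta^2\Phi-2\Delta H-4H^2.
\end{align*}

\medskip
{\bf Step 1. The gradient terms.}
Take $H=a\Lambda k+5$. By $(i)$ of \eqref{pc},
$$D^2\Phi+HI_n=a\Lambda(D^2\varphi+kI_n)+(2\Lambda+1)I_n\geq I_n.$$
Also $e^\Phi\nabla w=\nabla v-v\nabla\Phi$, so
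$$e^{2\Phi}(w^2+|\nabla w|^2)\leq2|\nabla v|^2+(1+2|\nabla\Phi|^2)v^2.$$
Thus \eqref{CI} will follow from \eqref{basic} once we show that
\begin{equation}\label{goal}
J_1+J_2+J_3\geq1+2|\nabla\Phi|^2\qquad\text{in }Q_\delta.
\end{equation}

\medskip
{\bf Step 2. The $v^2$ terms.}
We measure every term by the single quantity
$$\mu=a\Lambda r^{\alpha-2}.$$

\emph{Estimate of $J_1$.}
We have
$$\nabla\Phi=a\Lambda\nabla\varphi+O(r),\qquad
D^2\Phi-HI_n=a\Lambda(D^2\varphi-kI_n)+O(1).$$
By homogeneity, the leading terms here are $O(\mu r)$ and $O(\mu)$ respectively.
Hence $(ii)$ of \eqref{pc} gives
\begin{equation}\label{J1}
J_1-2|\nabla\Phi|^2\geq\big[4c_0\mu^3-C(1+\mu^2)\big]r^2.
\end{equation}

\emph{Estimate of $J_2$.}
Write $\psi=a\varphi+r^2$, so that $\Phi=\Lambda\psi-2r^2$. Since $\Lambda''=2K^2$
and $-2K\leq\Lambda'\leq0$,
$$J_2=2K^2\psi+4|\Lambda'|(\nabla\Phi\cdot\nabla\psi-H\psi).$$
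Euler's identity $x\cdot\nabla\varphi=\alpha\varphi\geq0$ shows that
$x\cdot\nabla\psi\leq2\psi$ and $|\nabla\psi|^2\geq a^2|\nabla\varphi|^2$. So, by
$(iii)$ of \eqref{pc},
\begin{align*}
\nabla\Phi\cdot\nabla\psi-H\psi
&=\Lambda\big(|\nabla\psi|^2-a^2k\varphi\big)-4x\cdot\nabla\psi-5\psi-a\Lambda kr^2\\
&\geq-13\psi-C\mu r^2.
\end{align*}
For $K\geq208$, using $\psi\geq r^2$ and the Cauchy inequality, we obtain
\begin{equation}\label{J2}
J_2\geq(2K^2-104K)\psi-CK\mu r^2\geq(K^2-C\mu^2)r^2.
\end{equation}

\emph{Estimate of $J_3$.}
By homogeneity, $|J_3|+1\leq C(\mu r^{-2}+\mu^2+1)$. In $Q_\delta$ we have
$\mu r^2\geq a\Lambda\varphi>a\delta$. If $a\delta\geq1$, it follows that
$\mu r^{-2}\leq\mu^2\leq\mu^3r^2/(a\delta)$ and $1\leq\mu r^2$. Hence
\begin{equation}\label{J3}
J_3-1\geq-C\Big(\frac{\mu^3}{a\delta}+\mu\Big)r^2.
\end{equation}

Adding \eqref{J1}, \eqref{J2} and \eqref{J3}, we see that when $a\delta$ exceeds a
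constant depending only on $n$,
$$J_1+J_2+J_3-1-2|\nabla\Phi|^2\geq\big[c_0\mu^3-C(1+\mu^2)+K^2\big]r^2.$$
The polynomial $c_0\mu^3-C(1+\mu^2)$ is bounded below for $\mu\geq0$. So the right
side is nonnegative once $K$ exceeds a constant depending only on $n$. This proves
\eqref{goal}, and with it \eqref{CI}.
\end{proof}

\section{Conclusion}

Outside Lemma \ref{lem:weight}, the formula for $\varphi$ was used only to know that
$\varphi$ is smooth away from the origin, homogeneous, positive in the cone and zero
on its boundary. The same argument therefore proves (BU) in any narrower cone
$\mathcal{C}_\theta$ which carries such a function of degree $2$, together with a
smooth $k$, satisfying
$$D^2\varphi\geq-kI_n,\qquad
D^2\varphi\nabla\varphi\cdot\nabla\varphi>k|\nabla\varphi|^2,\qquad
|\nabla\varphi|^2>k\varphi$$
on $\overline{\mathcal{C}_\theta}\cap\{r=1\}$. Our weight was chosen so that these
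conditions can be checked by hand while covering the whole range of \cite{WW}, in
every dimension. It does not reach the planar range of \cite{Ru}, and we make no
claim about the conjectured critical angle $90^\circ$.

\end{document}
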